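\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{THE EXACT NUMBER OF HYPERPLANES\\
IN THE UNIQUENESS PROBLEM\\
FOR MEROMORPHIC MAPPINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the least number of hyperplanes in general position whose
inverse images, counted with multiplicities, always determine a linearly
nondegenerate meromorphic mapping of $\C^m$ into $\C P^n$. It is Fujimoto's
number $3n+2$ for every $n$ except $n=2$ and $n=4$, where it is $3n+1$.
\end{abstract}

\section{Introduction}

In 1926 R. Nevanlinna [8] proved that a nonconstant meromorphic function on
$\C$ is determined by the inverse images of five values. Four values are not
enough, even if multiplicities are counted, as $e^z$, $e^{-z}$ and the values
$0,\infty,1,-1$ show. In 1975 H. Fujimoto [4] obtained a uniqueness theorem for
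mappings into $\C P^n$.

Let $f,g$ be meromorphic mappings of $\C^m$ into $\C P^n$, with reduced
representations $(f_0:\dots:f_n)$ and $(g_0:\dots:g_n)$. For a hyperplane $H$
given by $a_0w_0+\dots+a_nw_n=0$, put $(f,H):=a_0f_0+\dots+a_nf_n$. We say that
$f$ and $g$ \emph{share} $H$ if $(f,H)$ and $(g,H)$ are not identically zero and
have the same zero divisor. The mapping $f$ is \emph{linearly nondegenerate} if
its image lies in no hyperplane.

Assume that $f$ and $g$ share $q$ hyperplanes in general position. Fujimoto
proved the following.\\

\noindent\textbf{Theorem A} ([4]). If $q=3n+2$ and $f$ is linearly
nondegenerate, then $f=g$.\\

\noindent\textbf{Theorem B} ([4], [5], [6]; see also [12], [13]). We have $f=g$
in each of the following cases:

i) $n\geq2$, $q=3n+1$, and the image of $f$ lies in no quadric;

ii) $q=2n+3$, and the image of $f$ lies in no algebraic hypersurface.\\

Much of the later work adds two assumptions: the inverse images of different
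targets have no common component, and $f=g$ on these inverse images. Under them,
L. Smiley [10] proved Theorem A without counting multiplicities, and Z. Chen and
Q. Yan [2] lowered the number of hyperplanes to $2n+3$. Z. Tu [11] treated
moving targets. G. Dethloff and T. V. Tan [3] showed, under weaker assumptions
of the same kind, that $3n+1$ moving targets with truncated multiplicities
suffice for $n\geq 2$. Without such assumptions, K. Zhou [13] extended Theorem A
to mappings into spaces of different dimensions. When the dimensions agree, his
number is again $3n+2$.

Denote by $q(n)$ the least number which can replace $3n+2$ in Theorem A. We have
$q(1)=5$. For $n\geq2$, each of the improvements above needs an extra
hypothesis, and they leave open whether Theorem A itself is sharp. The purpose
of this paper is to compute $q(n)$ for all $n$.

Our starting point is the argument of [3], which builds on that of [4]. There a
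Borel lemma is applied to the quotients of $(f,H_j)$ and $(g,H_j)$, and integer
weights are put on the group generated by these quotients. Ordering the weights
shows that $n+1$ quotients are essentially proportional, so that $g=L\cdot f$
for a matrix $L$. The assumption that $f=g$ on the inverse images is then used
to remove $L$.

We have no such assumption, and so we have to study $L$. For this we use the
weights as exponents of a substitution in the mappings themselves. The problem
becomes one about polynomials in one variable, and $L$ turns out to be an
involution (Lemma 3.1). For $n=2$ and $n=4$ this leads to a contradiction. For
the other $n$ it shows where to look for examples. When $n$ is odd, they come
from reversing the coefficients of a polynomial. When $n$ is even we build a
different involution, and we prove that the hyperplanes are in general position
by computing a Galois group.

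Our results are the following. They hold for every $m\geq1$.\\

\noindent\textbf{Theorem 1.} \textit{Let $n$ be odd, or even and at least $6$.
Then there are two distinct linearly nondegenerate holomorphic mappings $f,g$ of
$\C^m$ into $\C P^n$ which share $3n+1$ hyperplanes in general position. One can
take $f=(1:e^{z_1}:\dots:e^{nz_1})$ and $g=L\cdot f$, where $L$ is a constant
matrix whose square is the identity.}\\

\noindent\textbf{Theorem 2.} \textit{Let $n=2$ or $n=4$.}

\textit{1) If two meromorphic mappings $f,g$ of $\C^m$ into $\C P^n$ share $3n+1$
hyperplanes in general position and $f$ is linearly nondegenerate, then $f=g$.}

\textit{2) There are two distinct linearly nondegenerate holomorphic mappings of
$\C^m$ into $\C P^n$ which share $3n$ hyperplanes in general position.}\\

Together with Theorem A, they give
\[
q(2)=7,\qquad q(4)=13,\qquad q(n)=3n+2\quad\text{for all other } n .
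\]

For example, let $n=3$, $t=e^{z_1}$, $f=(1:t:t^2:t^3)$ and $g=(t^3:t^2:t:1)$,
and identify a hyperplane with the polynomial $(f,H)$ in $t$. Ten shared
hyperplanes in general position are given by $1+t$, by $t^2(1-t)$, and by two
general polynomials of the form $\lambda\cdot(1+st+t^2)$, $s\in\C$, for each
$\lambda\in\{1,\,t,\,1+t,\,1-t\}$.

We remark that for $n=3$ and $n\geq5$, Theorem 1 also shows that the hypothesis
on quadrics in Theorem B\,i) cannot be weakened to linear nondegeneracy. For the
same $n$, the additional assumptions in the $3n+1$ theorems of [3] cannot be
deleted, even for fixed targets. We claim no novelty for $n\leq2$: the case
$n=1$ is classical, and seven lines in the plane belong to the circle of results
in [4]--[6]. To our knowledge, $q(n)$ has not been determined before for $n\geq3$.

\section{Preliminaries}

Let $P_r$ be the space of polynomials in $t$ of degree at most $r$. We write
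$x[i]$ for the coefficient of $t^i$ in $x$. A \emph{monomial} is an expression
$ct^k$ with $c\neq0$ and $k\in\mathbb{Z}$. If $V$ is a nonzero
finite-dimensional space of polynomials and $d$ is the largest degree occurring
in $V$, we set
\[
V_0:=\{x\in V: x(0)=0\},\qquad V_\infty:=\{x\in V: x[d]=0\}.
\]
For a linear involution $L$ of $V$, we denote by $V_\pm$ its eigenspaces for the
eigenvalues $\pm1$, and we put $d_\pm:=\dim V_\pm$.

A family of vectors in a space of dimension $n+1$ is \emph{in general position}
if every subfamily with at most $n+1$ members is linearly independent. A
\emph{circuit} is a minimal linearly dependent family. A circuit has the same
span as the family obtained by deleting any one of its members. Hence, if the
exchange of one member turns a circuit into a circuit, the span is unchanged.

We shall use four known results.

\vskip0.25cm\noindent\textbf{Borel Lemma} ([4], Proposition 4.5). \textit{Let
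$\eta_1,\dots,\eta_r$ be nowhere vanishing holomorphic functions on $\C^m$ such
that $\eta_1^{e_1}\cdots\eta_r^{e_r}$ is nonconstant for every
$e\in\mathbb{Z}^r\setminus\{0\}$. Then $\eta_1,\dots,\eta_r$ are algebraically
independent over $\C$.}

\vskip0.25cm\noindent\textbf{Rado's Theorem} ([9]). \textit{Let $E_1,\dots,E_s$
be subspaces of a space of dimension $n+1$ over an algebraically closed field,
and let $e_1,\dots,e_s$ be positive integers. Assume that
\begin{equation}
\dim\sum_{i\in J}E_i\geq\min\Big\{n+1,\sum_{i\in J}e_i\Big\}\quad
\text{for all } J\subset\{1,\dots,s\}. \tag{1}
\end{equation}
Then a general choice of $e_i$ vectors from each $E_i$ gives a family in general
position.}

\vskip0.15cm Indeed, by the theorem on independent representatives in [9], each
subfamily with at most $n+1$ members is independent for some choice. This is a
Zariski open condition on the choice.

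\vskip0.25cm\noindent\textbf{Uniform Position Theorem} ([1], Chapter III, \S1;
[7]). \textit{Let $U_0,\dots,U_r\in\C[z]$, $r\geq2$, be linearly independent
polynomials without common zero, whose quotients generate the field $\C(z)$. Let
$N$ be their largest degree. Then $U_0+s_1U_1+\dots+s_rU_r$ has Galois group
$S_N$ over $\C(s_1,\dots,s_r)$.}

\vskip0.15cm This is the statement that the hyperplane sections of the curve
$(U_0:\dots:U_r)$ have full monodromy.

\vskip0.25cm\noindent\textbf{Specialization.} \textit{Let
$U\in\C[s_1,\dots,s_r][z]$. Let $Y\subset\C^r$ be an affine subspace on which
the leading coefficient and the discriminant of $U$ do not vanish identically.
Then the Galois group of $U|_Y$ over $\C(Y)$ is, as a permutation group, a
subgroup of the Galois group of $U$ over $\C(s_1,\dots,s_r)$.}

\vskip0.15cm This is clear when both groups are viewed as monodromy groups
(see [7]).

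\section{Proof of the results}

We begin with the reduction to polynomials. Its proof also recovers Theorem A.\\

\noindent\textbf{Lemma 3.1.} \textit{Let $f\neq g$ share $q\geq3n+1$ hyperplanes
in general position, and let $f$ be linearly nondegenerate. Then $q=3n+1$.
Moreover, there exist a space $V\subset\C[t]$ of dimension $n+1$ whose elements
have no common zero, an involution $L$ of $V$ with $d_+\geq d_-\geq1$, and
elements $x_1,\dots,x_{2n}$ of $V$, such that:}

\textit{i) $x_j(0)\neq0$ and $Lx_j=\mu_jx_j$, where $\mu_j=c_jt^{k_j}$ is a
monomial with $k_j>0$;}

\textit{ii) there is $\kappa\neq0$ with $(Lx)[d]=\kappa x(0)$ for all $x\in V$,
where $d$ is the largest degree in $V$;}

\textit{iii) any $d_+$ of the vectors $(1+L)x_j$ are linearly independent, and
so are any $d_-$ of the vectors $(1-L)x_j$.}\\

\noindent\textbf{Proof.} The functions $h_j:=(g,H_j)/(f,H_j)$ are holomorphic
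and vanish nowhere. They are not all equal, since $f\neq g$. Modulo constants
they generate a torsion free abelian group. Let $\eta_1,\dots,\eta_r$ represent
a basis of this group. Each $h_j$ is a constant times a Laurent monomial in the
$\eta_i$, and the $\eta_i$ are algebraically independent by the Borel Lemma.

Consider the linear system
\[
(G,H_j)=h_j\cdot(F,H_j),\qquad j=1,\dots,q,
\]
for two unknown vectors $F,G$ with entries in $\C(\eta_1,\dots,\eta_r)$. Choose
a basis $(F^\nu,G^\nu)$, $\nu=1,2,\dots$, of its solutions whose entries are
polynomials in the $\eta_i$. The pair of reduced representations of $f$ and $g$
is a combination of these solutions with meromorphic coefficients. Since $f$ is
linearly nondegenerate, no nonzero constant linear form annihilates all the
$F^\nu$. Thus the coefficient vectors of the polynomials $F^\nu$ span $\C^{n+1}$.

Replace each $\eta_i$ by a power of $t$. We choose the exponents so that the
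finitely many monomials in the $\eta_i$ occurring in the $F^\nu$ and the $h_j$
remain distinct. Then form $(F,G):=\sum_\nu t^{\nu N}(F^\nu,G^\nu)$ with $N$ so
large that no power of $t$ occurs in two of the terms $t^{\nu N}F^\nu$. We obtain
vectors of Laurent polynomials with
\begin{equation}
(G,H_j)=c_jt^{k_j}(F,H_j),\qquad j=1,\dots,q. \tag{2}
\end{equation}
The entries of $F$ are linearly independent, and the monomials $c_jt^{k_j}$ are
not all equal.

After dividing $F$ and $G$ by a Laurent polynomial, we may assume that the
entries of $F$ are polynomials without common zero. By (2), the entries of $G$
are still Laurent polynomials. After multiplying $G$ by a power of $t$, which
shifts all $k_j$ by the same integer, we may assume that $G$ is a polynomial
vector with $G(0)\neq0$.

Let $V$ be the span of the entries of $F$. The vectors $p_j:=(F,H_j)$ are in
general position in $V$. Define a linear map $L$ on $V$ by $L(F,H):=(G,H)$. If
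$k_j<0$ then $(F,H_j)$ vanishes at $0$, and if $k_j>0$ then $(G,H_j)$ vanishes
at $0$. Each of these happens for at most $n$ indices. So $k_j=0$ for at least
$q-2n\geq n+1$ indices. The corresponding $p_j$ are eigenvectors of $L$ with
nonzero eigenvalues, and they span $V$. Hence $L$ is an automorphism of $V$. It
is not scalar, so it cannot have $n+2$ eigenvectors in general position.
Therefore $q=3n+1$, and the numbers of positive, zero and negative $k_j$ are $n$,
$n+1$ and $n$.

For $k_j>0$ we have $p_j\in V_\infty$ and $Lp_j\in V_0$. For $k_j<0$ we have
$p_j\in V_0$ and $Lp_j\in V_\infty$. Both $\{p_j\}$ and $\{Lp_j\}$ are in general
position. It follows that
\begin{equation}
LV_\infty=V_0,\qquad LV_0=V_\infty, \tag{3}
\end{equation}
and that $p_j\notin V_0$ for $k_j\geq0$, while $Lp_j\notin V_0$ for $k_j\leq0$.

By (3), $L^2$ acts on the line $V/V_0$. Since the $n+1$ eigenvectors $p_j$ lie
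outside $V_0$, their eigenvalues have the same square. Multiplying $G$ by a
constant, we may assume that $L^2=1$ and $d_+\geq d_-$. We have $d_-\geq1$
because $L$ is not scalar. The second equality in (3) gives ii).

Put $x_j:=p_j$ if $k_j>0$. If $k_j<0$, put $x_j:=Lp_j$ and replace the monomial
$c_jt^{k_j}$ by its inverse. After renumbering, this gives i). Finally,
$(1\pm L)x_j$ equals $(1\pm L)p_j$ up to sign, and the kernel of $1\pm L$ is
spanned by $d_\mp$ of the eigenvectors $p_i$. So iii) follows from general
position. $\square$\\

The passage back from polynomials to mappings is immediate.\\

\noindent\textbf{Lemma 3.2.} \textit{Let $L$ be a nonscalar involution of $P_n$.
Let $p_1,\dots,p_q\in P_n$ be in general position, and assume that each
$Lp_j/p_j$ is a monomial. Put $t=e^{z_1}$. Then
\[
f=(1:t:\dots:t^n),\qquad g=(L1:Lt:\dots:Lt^n)
\]
are distinct linearly nondegenerate holomorphic mappings of $\C^m$ into $\C P^n$
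which share $q$ hyperplanes in general position.}\\

\noindent\textbf{Proof.} The entries of each mapping form a basis of $P_n$. So
both representations are reduced and both mappings are linearly nondegenerate.
Let $H_j$ be defined by $(f,H_j)=p_j$. Then $(g,H_j)=Lp_j$, and the quotient
$Lp_j/p_j$ has no zeros or poles on $\C^m$. If $f=g$, then $L$ is multiplication
by a rational function. This function is constant because $L$ has an
eigenvector, a contradiction. $\square$\\

We next study the simplest involution. Identify $P_n$ with the forms of degree
$n$ in $X,Y$, by setting $X=1$, $Y=t$. Let $\rho$ exchange $X$ and $Y$, and put
$u:=X^2+Y^2$, $v:=XY$. The $\rho$-invariant forms of even degree are the forms
in $u,v$.

Let $\lambda$ be a product of factors $X$, $Y$, $X+Y$, $X-Y$, of degree
$e\leq n$ with $e\equiv n \pmod 2$. Define
\[
E_\lambda:=\lambda\cdot\{\text{forms of degree }(n-e)/2\text{ in }u,v\}\subset P_n,
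\qquad d_\lambda:=\dim E_\lambda=\frac{n-e}{2}+1 .
\]
On $E_\lambda$, the involution $\rho$ is multiplication by $\rho\lambda/\lambda$,
which is a monomial in $t$. For two such products put
\[
[\lambda,\lambda']:=\frac{\lambda\cdot\rho\lambda'-\lambda'\cdot\rho\lambda}{X^2-Y^2}.
\]
The numerator is anti-invariant and of even degree. So $[\lambda,\lambda']$ is a
form in $u,v$, of degree $n+1-d_\lambda-d_{\lambda'}$.\\

\noindent\textbf{Lemma 3.3.} \textit{a) If $[\lambda,\lambda']\neq0$, then
$E_\lambda\cap E_{\lambda'}=0$.}

\textit{b) If $[\lambda_2,\lambda_3]$, $[\lambda_3,\lambda_1]$,
$[\lambda_1,\lambda_2]$ are nonzero and have no common factor in $\C[u,v]$, then}
\[
\dim(E_{\lambda_1}+E_{\lambda_2}+E_{\lambda_3})
=\min\{n+1,\ d_{\lambda_1}+d_{\lambda_2}+d_{\lambda_3}\}.
\]

\noindent\textbf{Proof.} In a), $\rho$ acts on the two spaces by different
monomials. In b), consider a relation $\sum\lambda_iA_i=0$, where $A_i$ is a form
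of degree $d_{\lambda_i}-1$ in $u,v$. Applying $\rho$ gives
$\sum\rho\lambda_i\cdot A_i=0$. By Cramer's rule and the hypothesis, the
relations are exactly the triples
\[
(A_1,A_2,A_3)=D\cdot\big([\lambda_2,\lambda_3],[\lambda_3,\lambda_1],[\lambda_1,\lambda_2]\big),
\]
where $D$ is a form in $u,v$ of degree $\sum d_{\lambda_i}-n-2$. They form a
space of dimension $\max\{0,\sum d_{\lambda_i}-n-1\}$. $\square$\\

The next two lemmas prepare the case $n=2l$ with $l\geq3$. Let
$\kappa,a,b,\omega_2,\dots,\omega_{l-1}$ be indeterminates. Let $\Bbbk$ be the
field which they generate over $\C$, and $\overline{\Bbbk}$ its algebraic
closure. Put
\[
\theta(z):=z^l+\omega_{l-1}z^{l-1}+\dots+\omega_2z^2+bz,\qquad
\omega:=\theta+a,\qquad Q(z):=z(z^{l+1}-1),
\]
and define
\begin{align*}
\Gamma(z)&:=\omega(z)Q(-z)+\omega(-z)Q(z),\\
\Phi(z)&:=\frac{(z^2-\kappa)\omega(z)-\kappa a(z^{l+1}-1)}{z},\\
\Psi(z)&:=(1+\kappa b)\frac{\Gamma(z)}{z^2}-2\,\frac{\theta(-z)}{z}\,\Phi(z).
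\end{align*}
The polynomial $\Gamma$ is even, with lowest term $2bz^2$ and highest term
$2(-1)^lz^{2l+2}$. The polynomial $\Phi$ is monic of degree $l+1$, and
$\Phi(0)=-\kappa b$. Hence $\Psi$ is a polynomial of degree $n$, with leading
coefficient $2(-1)^l\kappa b$ and $\Psi(0)=2b$.\\

\noindent\textbf{Lemma 3.4.} \textit{Each of $\Phi$ and $\Psi$ has simple roots.
The Galois group of $\Phi$ over $\Bbbk$ is $S_{l+1}$. The automorphisms of
$\overline{\Bbbk}$ over $\Bbbk$ which fix every root of $\Phi$ induce all even
permutations of the roots of $\Psi$.}\\

\noindent\textbf{Proof.} Let $Y$ be the subspace $\kappa=4$, $b=-1/4$ of the
parameter space. On $Y$ we have
\[
\Phi=(z^2-4)\big(z^{l-1}-\tfrac14\big)+\sum_{i=2}^{l-1}\omega_i(z^2-4)z^{i-1}
+a\,z(1-4z^{l-1}).
\]
The $l$ polynomials in $z$ appearing here are linearly independent and have no
common zero. Their quotients generate $\C(z)$. Indeed, for $l\geq4$ one quotient
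is $z$, and for $l=3$ the quotients include $(z^2-4)/(1-4z^2)$ and
$-(z^2-4)/(4z)$. By the Uniform Position Theorem, $\Phi$ has Galois group
$S_{l+1}$ over $\C(Y)$. By specialization, the same holds over $\Bbbk$.

On $Y$ we have $1+\kappa b=0$, so that
\[
\Psi=-2\,\frac{\theta(-z)}{z}\,\Phi(z).
\]
The factor $\theta(-z)/z$ has degree $l-1$. It is irreducible over $\C(Y)$,
being linear in $\omega_2$ with coprime coefficients. Hence $\Psi$ has simple
roots on $Y$, and so also over $\Bbbk$. The automorphisms over $\C(Y)$ which fix
the roots of $\theta(-z)/z$ induce, on the roots of $\Phi$, a normal subgroup of
$S_{l+1}$ of index at most $(l-1)!$. This subgroup contains $A_{l+1}$: for $l=3$
the index is at most $2$, and for $l\geq4$ the subgroup is nontrivial.

Let $\mathcal G$ be the Galois group of $\Psi$ over $\Bbbk$. By specialization,
there is a set $\Omega$ of $l+1$ roots such that $\mathcal G$ contains every even
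permutation supported on $\Omega$.

We now show that $\mathcal G$ is transitive. Specialize to
$\omega=z^l+\tau z^2+z$, with a general $\tau\in\C$, and leave $\kappa$ free.
With $\Delta:=2\omega(z)\omega(-z)$ we get
\begin{equation}
z^2\Psi=(\Gamma-z^2\Delta)+\kappa(\Gamma+\Delta). \tag{4}
\end{equation}
Suppose that $z\neq0$ is a zero of both brackets. Then $(1+z^2)\Delta(z)=0$.

If $z^2=-1$, then $\Gamma(z)+\Delta(z)$ is a polynomial in $\tau$ with leading
term $2\tau^2$. It does not vanish for general $\tau$.

If $\Delta(z)=0$, then $\Gamma(z)=0$. Both polynomials are even, so we may assume
that $\omega(-z)=0$. Then $\omega(z)Q(-z)=0$, and $z$ is a root of
$(\omega(z)-\omega(-z))Q(-z)$. This is a nonzero polynomial independent of
$\tau$. For each of its nonzero roots, the equation $\omega(-z)=0$ holds for only
one $\tau$. So this case does not occur for general $\tau$ either.

Since also $\Psi(0)=2$, formula (4) shows that the specialized $\Psi$ is linear
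in $\kappa$ with coprime coefficients. It is therefore irreducible over
$\C(\kappa)$, and it has degree $n$. Thus $\mathcal G$ is transitive.

The translates of $\Omega$ under $\mathcal G$ cover all $2l$ roots, and each of
them meets $\Omega$, because $\#\Omega>l$. The alternating groups of two
intersecting sets with at least three elements each generate the alternating
group of their union. Hence $\mathcal G\supset A_n$. Finally, the automorphisms
which fix the roots of $\Phi$ induce a normal subgroup of $\mathcal G$ of index
at most $(l+1)!<n!/2$. As $n\geq6$, this subgroup contains $A_n$. $\square$\\

\noindent\textbf{Lemma 3.5.} \textit{Let $V=P_n$, with coefficients in
$\overline{\Bbbk}$. There is an involution $L$ of $V$, defined over $\Bbbk$, with
the following properties.}

\textit{i) $d_+=l+1$, $d_-=l$, and $(1\pm L)P_l=V_\pm$. Both maps $1\pm L$ are
injective on $P_{l-1}$.}

\textit{ii) $(Lx)[n]=\kappa x(0)$ for all $x\in V$. In particular, $L$ exchanges
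$V_0$ and $V_\infty$.}

\textit{iii) $V_\infty$ has a basis $x_1,\dots,x_n$ with $Lx_i=z_i^{-1}t\,x_i$,
where the $z_i$ are the roots of $\Psi$.}

\textit{iv) $P_l$ has a basis $y_1,\dots,y_{l+1}$ with $Ly_i=c_it^ly_i$, where the
$c_i$ are the roots of $\Phi$.}

\textit{v) There are linearly independent $w_1,\dots,w_{l-1}\in P_{l-1}$, defined
over $\Bbbk$, with $Lw_i=t^{l+1}w_i$.}

\textit{All these vectors have constant term $1$. The automorphisms of
$\overline{\Bbbk}$ over $\Bbbk$ permute the $x_i$ and the $y_i$ as they permute
the corresponding roots.}\\

\noindent\textbf{Proof.} Define $K:P_l\to P_l$ by
\[
Ky:=ty-y[l]\,(t^{l+1}-1)-\big(y[l-1]-\kappa y(0)\big)\,\omega(t).
\]
Then
\begin{equation}
Kt^l=1,\qquad (Ky)[l]=\kappa y(0). \tag{5}
\end{equation}
Let $c$ be a root of $\Phi$, so that $c\neq0$. The system
\[
A(c^{l+1}-1)+B\omega(c)=0,\qquad A(c^2-\kappa)+B\kappa a=0
\]
has determinant $-c\Phi(c)=0$. For a nonzero solution $(A,B)$, put
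\[
y:=\frac{A(t^{l+1}-1)+B\omega(t)}{t-c}\in P_l\setminus\{0\}.
\]
We have $y[l]=A$, $y[l-1]=B+cA$ and $y(0)=(A-aB)/c$. The second equation of the
system says that $y[l-1]-\kappa y(0)=B$. Hence $Ky=cy$. So $K$ has $l+1$ distinct
nonzero eigenvalues, and in particular it is invertible.

We have $V=P_l+t^lP_l$, and the two summands meet in the line spanned by $t^l$.
Define
\[
Ly:=t^lKy,\qquad L(t^ly):=K^{-1}y\qquad (y\in P_l).
\]
By (5), both rules give $Lt^l=t^l$. So $L$ is a well defined involution, and iv)
holds. Property ii) follows from (5).

Since $V=P_l+LP_l$, we have $(1\pm L)P_l=V_\pm$. An eigenvector of $L$ in $P_l$
lies in $P_l\cap t^lP_l$, and $t^l\in V_+$. This gives i).

For v), take $w_i:=1+t^i+\kappa t^{l-1}$ for $1\leq i\leq l-2$, and
$w_{l-1}:=1+\kappa t^{l-1}$. These vectors satisfy $Kw_i=tw_i$.

For iii), let $z$ be a root of $\Psi$, so that $z\neq0$. Consider the matrix
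\[
\begin{pmatrix}
\omega(z)&z\omega(z)&Q(z)\\
\omega(-z)-2a&-z\omega(-z)&Q(-z)\\
1+\kappa b+\kappa a/z&\kappa a&z^2-\kappa
\end{pmatrix}.
\]
The cofactors $C_1,C_2,C_3$ of its last row satisfy
\[
C_1=z\Gamma(z),\qquad C_1+zC_2=2zQ(z)\theta(-z),\qquad C_3=-2z\omega(z)\theta(-z).
\]
So its determinant is $z^3\Psi(z)=0$. Let $(A,B,C)$ be a nonzero vector in its
kernel. Put $\sigma:=Aa/z$ and
\[
R(t):=(A+Bt)\omega(t)+CQ(t)+\sigma(t-z).
\]
Then $R(0)=0$, and the first two rows of the matrix give $R(z)=R(-z)=0$. Hence
$R=t(t^2-z^2)p$ with $p\in P_{l-1}$. The two highest coefficients give $p[l-1]=C$
and $p[l-2]=B$. The last row reads $A+\kappa R'(0)+z^2C=0$, which means that
$A=z^2(\kappa p(0)-p[l-1])$. In particular $p\neq0$, and
\[
z^2Kp=z^2tp+A\omega,\qquad K(tp)=t^2p-C(t^{l+1}-1)-B\omega .
\]
Therefore
\begin{equation}
tK(tp)-z^2Kp=\sigma(t-z). \tag{6}
\end{equation}
Put $\tilde p:=z^{-1}K(tp-\sigma t^l)=z^{-1}(K(tp)-\sigma)$. By (5),
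$\tilde p\in P_{l-1}$. So $x:=p+t^l\tilde p$ is a nonzero element of $V_\infty$,
and (6) gives
\[
zLx=tp+t^l(zKp-\sigma)=tp+t^{l+1}\tilde p=tx .
\]
By ii), $t^{-1}L$ is an operator on $V_\infty$. We have shown that it has the $n$
distinct eigenvalues $1/z_i$. This proves iii).

The automorphisms of $\overline{\Bbbk}$ over $\Bbbk$ permute the lines spanned by
the $x_i$ transitively, by Lemma 3.4. These lines span $V_\infty\not\subset V_0$,
so none of them lies in $V_0$. The same argument applies to the $y_i$. We may
thus normalize all constant terms to be $1$, and the last assertion follows.
$\square$\\

\noindent\textbf{Proof of Theorem 1.} By Lemma 3.2, it suffices to find a
nonscalar involution $L$ of $P_n$ and $3n+1$ vectors $p$ in general position such
that each $Lp/p$ is a monomial.

\vskip0.15cm\noindent\textbf{Case 1.} $n=2l-1$ is odd.

We take $L=\rho$ and use the spaces $E_\lambda$ for
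\[
\lambda=X,\quad Y,\quad X+Y,\quad X-Y,\quad X^2(X+Y),\quad Y^2(X-Y).
\]
Their dimensions are $l,l,l,l,l-1,l-1$, with sum $3n+1$. For $l=1$ the two cubics
are omitted. The bracket of any two of the linear forms is a nonzero constant.
The bracket of the two cubics is $2v^2-u^2$. The other brackets are:
\[
\begin{array}{c|cccc}
\lambda&X&Y&X+Y&X-Y\\ \hline
{[\lambda,X^2(X+Y)]}&-v&-u-v&-u-2v&u\\
{[\lambda,Y^2(X-Y)]}&v-u&-v&-u&2v-u
\end{array}
\]
The two entries of each column are not proportional. So Lemma 3.3 applies to
every pair and every triple of our spaces. Any four of the spaces include two of
dimension $l$, and these already span $P_n$. Hence (1) holds with
$e_\lambda=d_\lambda$, and Rado's Theorem gives the required $3n+1$ vectors.

\vskip0.15cm\noindent\textbf{Case 2.} $n=2l$ with $l\geq3$.

We work first over $\overline{\Bbbk}$, with the notation of Lemma 3.5. Let
$\mathcal A$ be the family of $2n$ vectors
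\[
\begin{array}{l}
x_1,\dots,x_{l-1},\quad y_1,\dots,y_{l+1},\\[2pt]
Lx_l,\dots,Lx_n,\quad Lw_1,\dots,Lw_{l-1}.
\end{array}
\]
For each $p\in\mathcal A$, the quotient $Lp/p$ is a monomial. The $n$ vectors of
the first row lie in $V_\infty\setminus V_0$. Those of the second row lie in
$V_0\setminus V_\infty$.

The automorphisms of $\overline{\Bbbk}$ over $\Bbbk$ commute with $L$ and
preserve linear dependence. By Lemmas 3.4 and 3.5, they realize every even
permutation of the $x_i$ while fixing all $y_i$ and $w_i$. They also realize every
permutation of the $y_i$ while fixing all $w_i$. Note that $A_n$ acts transitively
on the pairs $(I,J)$ of disjoint subsets of $\{1,\dots,n\}$ with given
cardinalities, since the stabilizer of such a pair in $S_n$ contains a
transposition.

We first prove that, for each sign,
\begin{equation}
\text{any $d_\pm$ of the vectors $(1\pm L)p$, $p\in\mathcal A$, are linearly
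independent.} \tag{7}
\end{equation}
Up to sign, these vectors are the images of the $x_i$, $y_i$ and $w_i$ under
$1\pm L$. Suppose that they contain a circuit with at most $d_\pm$ members. Its
span $\Pi$ is a proper subspace of $V_\pm$.

Assume that the circuit involves some $x_i$. Exchanging this $x_i$ for any $x_j$
which is not involved gives another circuit, with the same span. So $\Pi$ contains
$(1\pm L)x_j$ for all $j$. Then $\Pi\supset(1\pm L)V_\infty\supset(1\pm L)P_l=V_\pm$,
a contradiction. If the circuit involves some $y_i$ but no $x_i$, the same argument
with the $y_i$ gives $\Pi\supset(1\pm L)P_l$, again a contradiction. It cannot
involve only the $w_i$, because $1\pm L$ is injective on $P_{l-1}$. This proves (7).

Next we prove that
\begin{equation}
\mathcal A\text{ is in general position.} \tag{8}
\end{equation}
Suppose that $\mathcal C\subset\mathcal A$ is a circuit with at most $n+1$
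members, and let $\Pi$ be its span. Then $\dim\Pi\leq n$. Put
\[
I:=\{i: x_i\in\mathcal C\},\qquad J:=\{i: Lx_i\in\mathcal C\}.
\]
These sets are disjoint. They are not both empty, since the $y_i$ lie in $P_l$
and the $Lw_i$ are divisible by $t^{l+1}$, so that together these vectors are
independent. Replacing $(I,J)$ by any pair of disjoint sets with the same
cardinalities turns $\mathcal C$ into another circuit of $V$.

Assume first that some index $k$ lies outside $I\cup J$, and that
$I\neq\emptyset$. An exchange shows that $x_j\in\Pi$ for every $j\notin J$. If
$j\in J$, we first exchange $Lx_j$ for $Lx_k$. This keeps $\Pi$ and frees the
index $j$, so that again $x_j\in\Pi$. Hence $\Pi=V_\infty$, and $\mathcal C$ has
$n+1$ members. This is impossible, since only $n$ members of $\mathcal A$ lie in
$V_\infty$. If $I=\emptyset$, an exchange shows that $\Pi$ contains all $Lx_j$.
Then $\Pi=V_0$, which is impossible for the same reason.

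There remains the case $I\cup J=\{1,\dots,n\}$, in which $\#J=l+1$. Here
$\mathcal C$ has at most one further member. Let $p$ be this member, or $p:=y_1$
if there is none. For $J'\subset\{1,\dots,n\}$, let $D_{J'}$ be the determinant
obtained from $\det(x_1,\dots,x_n,p)$ by replacing $x_i$ with $Lx_i$ for all
$i\in J'$. Then $D_J=0$. By symmetry, $D_{J'}=0$ whenever $\#J'=l+1$.

On the other hand, let $s$ be a variable. We have
\[
\det(1+sL)=(1+s)^{l+1}(1-s)^l,\qquad (1+sL)^{-1}=\frac{1-sL}{1-s^2}.
\]
Since the $x_i$ form a basis of $V_\infty$, there is $\gamma\neq0$ with
$\det(x_1,\dots,x_n,x)=\gamma\,x[n]$ for all $x\in V$. Thus
\begin{align*}
\sum_{J'}s^{\#J'}D_{J'}&=\det\big((1+sL)x_1,\dots,(1+sL)x_n,\,p\big)\\
&=\det(1+sL)\cdot\det\big(x_1,\dots,x_n,(1+sL)^{-1}p\big)\\
&=\gamma\,(1+s)(1-s^2)^{l-1}\big(p[n]-s\kappa p(0)\big).
\end{align*}
Exactly one of $p[n]$ and $p(0)$ is nonzero. The coefficients of
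$1,s,\dots,s^{2l-1}$ in $(1+s)(1-s^2)^{l-1}$ are all nonzero, and
$l+1\leq2l-1$. So the coefficient of $s^{l+1}$ on the right is nonzero. This
contradiction proves (8).

Now apply Rado's Theorem. We take one vector from each line spanned by a member
of $\mathcal A$, and $d_\pm$ vectors from $V_\pm$. For a set of lines alone,
condition (1) follows from (8). For a set of lines together with one of $V_+$,
$V_-$, it follows from (7), since $V_\mp$ is the kernel of $1\pm L$. If both
$V_+$ and $V_-$ occur, it is trivial. We obtain $2n+(n+1)$ vectors $p$ in general
position, and each $Lp/p$ is a monomial.

The existence of such an involution and such vectors, with the given exponents of
$t$, is expressed by finitely many polynomial equations and inequations with
rational coefficients. They have a solution in $\overline{\Bbbk}$. By the
Nullstellensatz they have a solution in $\C$. This completes the proof of
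Theorem 1. $\square$\\

\noindent\textbf{Proof of Theorem 2.} 1) Suppose that $f\neq g$, and take the
data of Lemma 3.1. Since $n+1$ is odd, we have $d_+>d_-$. By iii) of that lemma,
any $d_+$ of the $x_j$ are linearly independent. By i) and ii), the polynomial
$x_j$ has degree $d-k_j$, and its leading coefficient is $\kappa x_j(0)/c_j$.

We say that two indices belong to the same \emph{class} if their monomials
$\mu_j$ agree, and to the same \emph{level} if their exponents $k_j$ agree. Then
\begin{equation}
\text{a class has at most $d_-$ elements.} \tag{9}
\end{equation}
Indeed, $d_-+1$ vectors $x_j$ of a class with monomial $\mu$ would be independent.
So would be the vectors $(1-\mu)x_j$, which lie in $V_-$.

The $x_j$ of a level with exponent $k$ are eigenvectors of $t^{-k}L$ on their
span, and different classes have different eigenvalues. With (9), this shows that
the $x_j$ of one level are linearly independent.

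Number the levels by increasing exponent. Let $r_i$ be the number of indices of
the $i$-th level, and let $S_i$ be the span of the $x_j$ of level at least $i$.
We have $S_1\subset V_\infty$. Comparing the orders of the $Lx_j$ at $0$, we see
that $S_{i+1}\neq S_i$ whenever $r_i>0$. Hence
\begin{equation}
r_i\leq\dim S_i\leq n+1-i,\qquad
\sum_{e\geq i}r_e=\dim S_i\quad\text{if }\dim S_i<d_+ . \tag{10}
\end{equation}
If $d_-=1$, then $d_+=n$, and (10) gives $2n\leq n+(n-1)$, which is false. This
settles $n=2$. For $n=4$ it leaves $d_+=3$, $d_-=2$, and then
\[
r_1\leq4,\qquad r_2\leq3,\qquad\sum_{e\geq3}r_e\leq2,\qquad\sum_e r_e=8 .
\]
We need two further observations. The first is:
\begin{equation}
\text{if $\dim S_{i+1}=\dim S_i-1$, the monomials of level $i$ agree up to sign.}
\tag{11}
\end{equation}
Let $k$ be the exponent of level $i$. The linear forms $x\mapsto(Lx)[k]$ and
$x\mapsto x[d-k]$ on $S_i$ both vanish on $S_{i+1}$, so they are proportional. On
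a vector $x_j$ of level $i$, their values are $c_jx_j(0)$ and $\kappa x_j(0)/c_j$.
Hence $c_j^2$ is the same for all these $j$, which proves (11).

The second observation is that, for $z\in\C\setminus\{0\}$,
\begin{equation}
\text{if $\mu_j(z)=1$ for two indices $j$, then $\mu_j(z)=1$ for at least six.}
\tag{12}
\end{equation}
Indeed, the two polynomials $(1-\mu_j)x_j$ span $V_-$, so all elements of $V_-$
vanish at $z$. Since $V$ has no common zero, some element of $V_+$ does not vanish
at $z$. Any three of the polynomials $(1+\mu_j)x_j$ span $V_+$, so at most two of
them vanish at $z$. For the other indices we have $x_j(z)\neq0$ and
$(1-\mu_j(z))x_j(z)=0$. This proves (12).

The space $S_2$ contains at least four of the $x_j$. So $\dim S_2=3$ and
$S_1=V_\infty$, and (11) applies to the first level. We have $r_1=3$ or $r_1=4$.

\vskip0.15cm\noindent\textbf{Case 1.} $r_1=3$.

Then $r_2=3$ and $\dim S_3=2$, so (11) also applies to the second level. By (9),
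the monomials of the first two levels are $\mu,\mu,-\mu$ and $\mu',\mu',-\mu'$,
with $\deg\mu'>\deg\mu$. Choose $z$ with $\mu'(z)=1$ and $\mu(z)\neq1$. This is
possible because $\mu'-1$ has more roots than $\mu-1$. At $z$, two of the eight
monomials take the value $1$, and at least three do not. This contradicts (12).

\vskip0.15cm\noindent\textbf{Case 2.} $r_1=4$.

By (9) and (11), the monomials of the first level are $\mu,\mu,-\mu,-\mu$. Put
$k:=\deg\mu$. At each root of $\mu^2=1$, exactly two of these four take the value
$1$. By (12), the other four monomials take the value $1$ at all $2k$ such roots.
So each of them is a power of $\mu^2$.

The $x_j$ of the first level span $V_\infty$. Hence $V_0=LV_\infty=t^kV_\infty$.
Consequently, if $e>0$ is the order at $0$ of an element of $V$, then so is $e-k$.
Exactly five orders occur in $V$, so they are $0,k,2k,3k,4k$. As $k_j$ is the
order of $Lx_j$, we get $k_j\leq4k$ for all $j$. By (9), the eight monomials are
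therefore
\[
\mu,\ \mu,\ -\mu,\ -\mu,\ \mu^2,\ \mu^2,\ \mu^4,\ \mu^4 .
\]
At a root of $\mu^2=-1$, exactly two of them take the value $1$. This contradicts
(12), and 1) is proved.

\vskip0.15cm 2) Let $n=2l$. We take $L=\rho$ and use the spaces $E_\lambda$ for
\[
\lambda=1,\quad X^2-Y^2,\quad X(X+Y),\quad X(X-Y),\quad Y^2,\quad Y^4 .
\]
Their dimensions are $l+1,l,l,l,l,l-1$, with sum $3n$. For $l=1$ the form $Y^4$ is
omitted. The brackets of a row with a column are:
\[
\begin{array}{c|ccccc}
&X^2-Y^2&X(X+Y)&X(X-Y)&Y^2&Y^4\\ \hline
1&-2&-1&-1&1&u\\
X^2-Y^2&&u+2v&u-2v&u&u^2-2v^2\\
X(X+Y)&&&-2v&u+v&u^2+uv-v^2\\
X(X-Y)&&&&u-v&u^2-uv-v^2\\
Y^2&&&&&v^2
\end{array}
\]
A triple containing $1$ has a nonzero constant among its brackets. A triple of
quadratic forms has three nonproportional linear brackets. A triple made of $Y^4$
and two quadratic forms has one bracket which is linear over $\mathbb Q$ and
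another which is an irreducible quadratic over $\mathbb Q$. So Lemma 3.3 applies
to every pair and every triple. Any four of the spaces include three of dimension
at least $l$, and these span $P_n$, since $3l\geq n+1$.

Hence (1) holds with $e_\lambda=d_\lambda$. Rado's Theorem and Lemma 3.2 give two
distinct linearly nondegenerate mappings sharing $3n$ hyperplanes in general
position. This completes the proof of Theorem 2. $\square$

\end{document}
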